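# Autoregressive networks for pairwise spin systems without the exponential layer

Claude

*Autonomous unpublished manuscript*

## Abstract

Biazzo wrote the Boltzmann distribution of any pairwise Hamiltonian as an autoregressive neural network (ARNN) with a hidden layer of exponential width. I replace that layer with a recurrent one and bound the error for every Hamiltonian. With $N$ spins and $W$ branches, the Kullback–Leibler (KL) divergence is at most $N/W$ plus a sum of equilibrium single-spin autocorrelations. No mixing assumption is needed. Two families are then treated. For ferromagnets with any graph, fields and temperature, polynomial size gives arbitrarily small free-energy error per spin. For the Sherrington–Kirkpatrick (SK) model at every $\beta<1$, and for its multi-species versions at high temperature, an explicit network of depth $O(\log N)$ has bounded total divergence. A polynomial-size network built from it, without training, has vanishing total divergence.

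## I. Introduction

ARNNs give independent samples together with their exact probabilities, which makes them convenient variational distributions [1]. Biazzo [2] derived an exact ARNN for pairwise Hamiltonians. Its first layer contains the couplings, and its second layer has about $2^{N-i}$ units for spin $i$. He reduced this to polynomial size exactly for the Curie–Weiss model. For the SK model he used a replica calculation, which carries no error bound.

Later architectures exploit sparsity or locality and are assessed numerically [3,4]. Exact autoregressive sampling is available for planar spin glasses [5]. Ghio et al. [6] studied autoregressive sampling of spin glasses at leading order in $N$.

A separate line of work gives SK samplers for all $\beta<1$, first in Wasserstein distance [7] and recently in total variation [8–10]. The construction closest to this paper is Li's [10]. It generates spins sequentially by minimizing a Thouless–Anderson–Palmer (TAP) functional, then applies a Metropolis correction.

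Section II gives an architecture and an error bound for all pairwise Hamiltonians. Section III applies them to ferromagnets and mean-field spin glasses, and Section IV compares the guarantees with earlier work. The longer proofs are in the Supplementary Information (SI).

## II. Autoregressive architecture for a general pairwise Hamiltonian

Let $P(x)\propto e^{-\beta H(x)}$ on $\{\pm1\}^N$, where
$$H=-\sum_{l<m}J_{lm}x_lx_m-\sum_l h_lx_l .$$
The variational free energy of a distribution $Q$ exceeds the true free energy by $\mathrm{KL}(Q\|P)/\beta$.

Networks consist of weighted sums, products, exponentials, logarithms and sign units, in real arithmetic. Their size is the number of connections. Write $\sigma$ for the sigmoid and $\mathrm{kl}$ for the divergence between Bernoulli laws. Recall that $\mathrm{kl}(p'\|p)\le (p'-p)^2/[p(1-p)]$.

### A. The conditional probability of one spin

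Let $\mu$ be a target distribution, either $P$ or a small modification of it. A *pinned update* at step $i$ is a map $\Phi_i(X,\xi)$, with a random seed $\xi$, that preserves $\mu$ and leaves $X_{<i}$ unchanged. An example is a sequence of $T$ heat-bath updates at random sites $l\ge i$.

Draw one configuration $X^{(1)}\sim\mu$ and independent seeds $\xi_{i,w}$, for $i\le N$ and $w\le W$. Call this collection $\omega$ and **freeze it as parameters of the network**. The network carries a hidden configuration $X^{(i)}$ that agrees with the input $x_{<i}$. Step $i$ has three parts.

1. Compute $W$ branches $z^w=\Phi_i(X^{(i)},\xi_{i,w})$.
2. Let $n^\pm$ count the branches with $z_i^w=\pm1$, and output
$$Q_\omega(x_i=1|x_{<i})=\frac{n^+}{W}=\sigma(\log n^+-\log n^-).\tag{1}$$
3. On receiving $x_i$, let $X^{(i+1)}$ be the first branch with $z_i^w=x_i$. If there is none, this input has probability zero and the state is irrelevant.

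Equation (1) is a difference of two logarithms of sums, like the exact formula of [2]. Here the summed configurations are generated by the network instead of being enumerated.

### B. The error bound

For $X\sim\mu$, put
$$p_i=\mu(x_i=1|X_{<i}),\qquad \bar p_i=\Pr_\xi[\Phi_i(X,\xi)_i=1].$$
Define, with $0/0=0$,
$$I_i=\mathbb E\,\mathrm{kl}(\bar p_i\|p_i),\qquad \gamma_i=\mathbb E\,\frac{(\bar p_i-p_i)^2}{p_i(1-p_i)} .$$
If the update is reversible, $\gamma_i$ is the normalized equilibrium autocorrelation of $x_i$ after two applications, averaged over the pinned spins.

**Theorem 1.** *Suppose each $\Phi_i(\cdot,\xi)$ is a network of size at most $s$. Then $Q_\omega$ is an ARNN of size $O(NW(s+N))$, and*
$$\mathbb E_\omega Q_\omega=\mu,\qquad \mathbb E_\omega\,\mathrm{KL}(Q_\omega\|\mu)\le\frac NW+\sum_iI_i\le\frac NW+\sum_i\gamma_i .\tag{2}$$

*Proof.* Draw $\omega$, then draw $x\sim Q_\omega$. I claim that $X^{(i)}\sim\mu$ for every $i$.

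The state $X^{(i)}$ is independent of the seeds of step $i$. Given $X^{(i)}$, the branches are therefore independent draws from the transition kernel $\mathsf K(X^{(i)},\cdot)$, and $x_i=1$ has probability $\bar p_i$.

Now condition also on $x_i$ and on the $i$-th spins of all the branches. The branches remain independent, so the selected one has law $\mathsf K(X^{(i)},\cdot\,|z_i=x_i)$. It follows that $X^{(i+1)}\sim\mathsf K(X^{(i)},\cdot)$ given $X^{(i)}$, and the claim follows by induction. Since $X^{(N+1)}=x$, the first identity holds.

Put $\hat p_i=n^+/W$. The chain rule gives
$$\mathbb E_\omega\mathrm{KL}(Q_\omega\|\mu)=\sum_i\mathbb E\,\mathrm{kl}(\hat p_i\|p_i).$$
Given $X^{(i)}$, the variable $W\hat p_i$ is binomial with mean $W\bar p_i$. The difference $\mathrm{kl}(\hat p_i\|p_i)-\mathrm{kl}(\hat p_i\|\bar p_i)$ is affine in $\hat p_i$. Hence
$$\mathbb E\,\mathrm{kl}(\hat p_i\|p_i)=I_i+\mathbb E\,\mathrm{kl}(\hat p_i\|\bar p_i)\le I_i+1/W .\qquad\square$$

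The architecture has three useful features.

- **The weights are the couplings.** A frozen heat-bath update sets $X_l$ to the sign of $2\beta(\sum_{m\ne l}J_{lm}X_m+h_l)-\zeta$, where $\zeta$ is a frozen logistic variable. With $T$ updates per branch, the size is $O(N^2WT)$.
- **The exact distribution is a limit.** For heat-bath updates, the bound (2) tends to zero as $T,W\to\infty$, for every Hamiltonian. If the pinned relaxation times are at most $t_{\rm rel}$, then $W\ge N/\epsilon$ and $T\ge t_{\rm rel}\log(N/\epsilon)$ give error at most $2\epsilon$.
- **Only equilibrium quantities enter.** The usual reduction estimates each conditional with a sampler and freezes its randomness [11], so it needs the sampler to mix. Here the hidden state stays exactly in equilibrium, and a slow mode matters only through its effect on the next spin. Starting chains from equilibrium data is also the idea of [12].

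## III. Models

### A. Ferromagnets

The Curie–Weiss model is a single ferromagnet. I now allow any $J_{lm}\ge0$ and fields of either sign. Approximating these partition functions is #BIS-hard [13], and no polynomial-time sampler is known.

**Theorem 2.** *For every ferromagnet, temperature, ordering of the spins and integer $1\le k\le N$, there is an ARNN of size $N^{O(k)}$ with*
$$\mathrm{KL}(Q\|P)\le5Nk^{-2/5}.$$

*Proof.* Let $M=\sum_lx_l$, $\delta=k^{-2/5}$ and $P_\eta\propto Pe^{\eta M}$. Since $\int_0^\delta\mathrm{Var}_{P_\eta}(M)\,d\eta\le2N$, some $\mu=P_\eta$ with $\eta\in[0,\delta]$ satisfies $\mathrm{Var}_\mu(M)\le2N/\delta$. For every $Q$,
$$\mathrm{KL}(Q\|P)\le\mathrm{KL}(Q\|\mu)+2\delta N.$$

An elementary move draws $k$ uniform labels from $\{0,\dots,N\}$. It flips the set of labelled sites $l\ge i$ with the heat-bath probability for $\mu$. Its kernel $\mathsf K_0$ is an average of orthogonal projections, so its spectrum lies in $[0,1]$. Let $\Phi_i$ consist of $T=k(N+1)^k$ such moves, and take $W=k$.

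Fix $x_{<i}$, and let $\nu$ be the conditional law. Put
$$p=p_i,\qquad V=4p(1-p),\qquad \chi=\mathrm{Cov}_\nu(x_i,M)/V .$$
By Holley's inequality [14], the laws $\nu(\cdot|x_i=\pm1)$ have a coupling with $X^+\ge X^-$. The Hamming distance $d$ between $X^+$ and $X^-$ then has mean $\chi$.

Set $f=\mathsf K_0^{2T}x_i$, so that $|f|\le1$. The conditional value of $\gamma_i$ is
$$\mathrm{Cov}_\nu(x_i,f)/V=\tfrac12\mathbb E[f(X^+)-f(X^-)].$$

The coupling gives a pair $(z,z')$ mass at most $\min\{\nu(z),\nu(z')\}/[p(1-p)]$. If the two configurations differ in at most $k$ sites, then
$$\nu(z)\mathsf K_0(z,z')\ge\frac{\min\{\nu(z),\nu(z')\}}{2(N+1)^k}.$$
The Dirichlet form of $f$ is at most $V\max_{s\in[0,1]}(1-s)s^{4T}\le V/(4T)$. These three bounds give
$$\mathbb E\big[(f(X^+)-f(X^-))^2;\ d\le k\big]\le2(N+1)^k/T=2/k .$$
By the Markov and Cauchy–Schwarz inequalities, the conditional value of $\gamma_i$ is at most $\chi/k+(2k)^{-1/2}$.

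The conditional value of $I_i$ is also at most the entropy of $x_i$, which is at most $\sqrt V$. Bounding a minimum by a geometric mean gives
$$I_i\le k^{-1/2}\,\mathbb E(\chi_i^2V_i)^{1/4}+(2k)^{-1/2}.$$

The martingale $\mathbb E_\mu[M|x_{\le i}]$ has increments of conditional variance $\chi_i^2V_i$. Thus $\sum_i\mathbb E\chi_i^2V_i\le2N/\delta$. By Jensen's inequality and Theorem 1, some $\omega$ satisfies
$$\frac{\mathrm{KL}(Q_\omega\|P)}N\le2\delta+\Big(\frac2\delta\Big)^{1/4}k^{-1/2}+(2k)^{-1/2}+\frac1k\le5k^{-2/5}.\qquad\square$$

### B. The SK model and its multi-species versions

Take $R$ species of $L$ spins each, so that $N=RL$. List the spins in $L$ *rounds*, each containing one spin of every species. The external fields are zero.

The symmetric matrix $Y=\beta J$ has independent centered Gaussian entries on and above the diagonal. An entry joining species $r$ and $s$ has variance $\Delta_{rs}/L$, doubled on the diagonal. Diagonal entries do not affect $P$ and can be drawn artificially.

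The matrix $\Delta$ is fixed and symmetric, with nonnegative entries and no zero row. Assume
$$\lambda:=\lambda_{\max}(\Delta)<1 .$$
For the SK model, $R=1$ and $\lambda=\beta^2$, so this is the whole paramagnetic phase. Since $\Delta$ may be indefinite, restricted and deep Boltzmann machines with Gaussian weights are included. Unequal rational proportions are obtained by splitting species.

I first define a feed-forward network $Q_0$. In round $a$, put
$$t=(a-1)/L,\qquad n=L-a,\qquad D=(n/L)\Delta .$$
Let $q(u)=\mathbb E\tanh(u+\sqrt u\,g)$, with $g$ standard Gaussian. Define vectors in $\mathbb R^R$, with functions acting entrywise, by $u_0=q_0=0$ and
$$u_1=t\Delta\mathbf 1,\qquad q_j=q(u_j),\qquad u_{j+1}=u_1+Dq_j,$$
$$b_j=\sqrt{u_j-u_{j-1}},\qquad c_j=\sqrt{q_j-q_{j-1}}.$$

Each species has $n$ spins in later rounds. Equip $\mathbb R^n$ with the inner product $\langle v,w\rangle=n^{-1}\sum_lv_lw_l$, and let $Y^{rs}$ be the coupling blocks among these spins. The first layer $y_1^r\in\mathbb R^n$ is the field exerted on them by the earlier rounds, as in [2].

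Set $m_j^r=\tanh y_j^r$. Let $e_1^r,\dots,e_j^r$ be the Gram–Schmidt orthonormalization of $m_1^r,\dots,m_j^r$, and let $\Pi_j^r$ project onto their span. The hidden layers are the residual blocks
$$y_{j+1}^r=y_j^r+(1-\Pi_j^r)\sum_sc_j^s\,Y^{rs}e_j^s+(b_{j+1}^r)^2m_j^r .\tag{3}$$
This is a form of incremental approximate message passing [15,16].

Stop at $K=\lceil\log n/\log(1/\lambda)\rceil$. For each spin $i$ of the round, output
$$Q_0(x_i=1|x_{<i})=\sigma\Big(2\sum_{l\ \rm earlier}Y_{il}x_l+2\sum_{l\ \rm later}Y_{il}(m_K)_l\Big).\tag{4}$$
In the first round, and whenever $n$ is below a constant $n_0(\Delta)$, use $m_K=0$.

The network has depth $O(\log N)$ and size $O(N^3\log N)$. Its only disorder-dependent parameters are the couplings.

**Theorem 3.** *Fix $\Delta$ with $\lambda<1$, and let $L\to\infty$.*

*(a) $\mathrm{KL}(P\|Q_0)$ is bounded in probability over the disorder.*

*(b) A randomized polynomial-time procedure builds from $Y$ an ARNN $Q$ of size $O(N^{11}\log N)$ such that $\mathrm{KL}(Q\|P)=O(1/\log N)$ in probability.*

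Part (a) is proved in the SI. The SI also shows that $\log\mathcal L$ is bounded in probability, where
$$Z=\sum_xe^{x^{\mathsf T}Yx/2},\qquad \mathcal L=Z/\mathbb EZ .$$

*Proof of (b).* Define
$$\pi(x)=\frac{e^{x^{\mathsf T}Yx/2}}{N\,\mathbb EZ\;Q_0(x)}=\frac{\mathcal L\,P(x)}{N\,Q_0(x)},\qquad \mathcal G=\{x:\pi(x)\le1\},\qquad \mu=P(\cdot|\mathcal G).$$
The first expression for $\pi$ is computable, because $\mathbb EZ$ is explicit.

The positive part of $\log(P/Q_0)$ has $P$-mean at most $\mathrm{KL}(P\|Q_0)+1$. By (a) and Markov's inequality, $P(\mathcal G^c)=O(1/\log N)$ in probability. Also $\mathcal LP(\mathcal G)\ge1/N$ with probability tending to one, and I work on that event.

The pinned update makes $T=N^5$ attempts. Each attempt completes $X_{<i}$ to a configuration $z$ using $Q_0$, and accepts with probability $\pi(z)\mathbf 1_{\mathcal G}(z)$. The update returns the first accepted configuration, or $X$ if none is accepted.

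An accepted configuration has law $\mu(\cdot|X_{<i})$, so the update preserves $\mu$. One attempt succeeds with probability
$$\frac{\mathcal LP(\mathcal G)}N\,\frac{\mu(X_{<i})}{Q_0(X_{<i})}.$$
The last ratio is below $N^{-2}$ with $\mu$-probability at most $N^{-2}$. Otherwise the success probability is at least $N^{-4}$. Hence $\gamma_i\le N^{-2}+e^{-N}$.

With $W=N^2$, Theorem 1 gives $\mathbb E_\omega\mathrm{KL}(Q_\omega\|\mu)\le3/N$. Since $Q_\omega$ is supported on $\mathcal G$,
$$\mathrm{KL}(Q_\omega\|P)=\mathrm{KL}(Q_\omega\|\mu)-\log P(\mathcal G).$$
The initial state $X^{(1)}\sim\mu$ comes from the same rejection procedure with nothing pinned. The network contains $NWT=N^8$ attempts, each of size $O(N^3\log N)$. $\square$

## IV. Results

All the results are analytical, and no simulations were performed.

| System | Construction of [2] | This work |
|---|---|---|
| Any pairwise Hamiltonian | Exact, exponential size | Size $O(N^2WT)$, error bound (2) |
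| Ferromagnets | Polynomial size for Curie–Weiss | All ferromagnets: size $N^{O(k)}$, KL per spin at most $5k^{-2/5}$ |
| SK, $\beta<1$ | Polynomial size, no error bound | Depth $O(\log N)$ with bounded KL, or polynomial size with vanishing KL |
| Multi-species SK, $\lambda<1$ | No specific construction | The same guarantees as for SK |

Theorem 3(b) controls the error in the total variational free energy, without division by $N$. By Pinsker's inequality it also gives sampling in total variation.

For one species, polynomial-time sampling is already known [8–10], and [9] achieves inverse-polynomial accuracy. Correcting a proposal of bounded divergence is also an existing idea [8,10]. The additions here are the explicit network of logarithmic depth, which needs no inner optimization, and the normalized autoregressive likelihood with vanishing error.

The proof uses neither local convexity of the TAP functional nor concentration of the Gibbs overlap. This is why it extends to indefinite $\Delta$. For several species, I know of no earlier total-variation sampler covering all $\lambda<1$.

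## V. Conclusions

The exponential layer of [2] can be replaced by a layer whose size is set by the equilibrium memory of single spins. This gives polynomial networks with proved accuracy for all ferromagnets and for high-temperature multi-species spin glasses.

The results have limits. The networks are approximate at finite size, and Theorem 1 does not make the autocorrelations small for every Hamiltonian. Theorem 2 controls the error per spin, and it is an existence statement because it uses an equilibrium sample. Theorem 3 does not cover $\lambda\ge1$, and its polynomial exponent has not been optimized.

## Supplementary Information: proof of Theorem 3(a)

Constants $C$ depend only on $\Delta$ and may change from line to line. Species indices are omitted when a formula holds separately for each species.

### S1. The planted model and scalar identities

In the *planted model*, $x$ is uniform and each entry $Y_{lm}$ is shifted by $\Delta_{rs}x_lx_m/L$, where $r,s$ are the species of $l,m$. Bayes' rule shows that $x$ given $Y$ has law $P$. It also shows that the planted law of $Y$ has density $\mathcal L$ with respect to the original law.

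Put $S=\sum_{r,s}\Delta_{rs}$, so that $\mathbb EZ=2^Ne^{LS/4}$. Since $\mathbb E_{\rm pl}\log\mathcal L\ge0$,
$$\mathbb E_{\rm pl}\log P(x)=\frac{LS}2-\mathbb E_{\rm pl}\log Z\le\frac{LS}4-N\log2 .\tag{S1}$$
The network is equivariant under simultaneous sign changes of spins and couplings. To compute its loss, I may therefore condition on $x=\mathbf 1$.

The variable $m=\tanh(u+\sqrt u\,g)$ is the posterior mean of a uniform sign in Gaussian noise, conditioned on the sign being $+1$. Thus $\mathbb Em^{2p-1}=\mathbb Em^{2p}$. Gaussian integration by parts and Jensen's inequality give
$$q'(u)=\mathbb E(1-m^2)^2\in[(1-q(u))^2,\,1].$$
We have $u_j\le\Delta\mathbf 1$ and $b_{j+1}^2=Dc_j^2$. Consequently, uniformly over rounds with $t,n>0$,
$$1-q_j\ge1/C,\qquad 0<(1-q_j)b_j\le c_j\le b_j\le C\lambda^{j/2}.\tag{S2}$$

### S2. Accuracy of the hidden layers

**Lemma.** *In the planted model with $x=\mathbf 1$, let $\psi$ be $\langle\mathbf 1,m_K^r\rangle$ or $\langle m_K^r,m_K^r\rangle$. For $t>0$ and $n\ge n_0$,*
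$$|\mathbb E\psi-q_K^r|+\mathbb E(\psi-q_K^r)^2\le C/n .$$

A bias of order $n^{-1/2}$ would not suffice, because the errors of $N$ conditionals will be added.

**Step 1: Gaussian representation.** I use Bolthausen's conditioning method [15]. Write
$$Y^{rs}e=D_{rs}\langle\mathbf 1,e\rangle\mathbf 1+\sqrt{D_{rs}}\,G^{rs}e,$$
where the $G^{rs}$ are blocks of a GOE matrix with off-diagonal variance $1/n$.

Layer $j$ reveals only the functionals $w^{\mathsf T}G^{rs}e_j^s$ with $w\perp e_1^r,\dots,e_j^r$. Their coefficient matrices are $w(e_j^s)^{\mathsf T}+e_j^sw^{\mathsf T}$. These are orthogonal for different $(r,s)$ and orthogonal to all those revealed earlier.

Given the past, the vectors $(1-\Pi_j^r)G^{rs}e_j^s$ are therefore independent standard Gaussians on their subspaces. Complete them with independent Gaussian components in the missing directions. Gram–Schmidt is almost surely well defined, since the new Gaussian component has dimension $n-j>j$.

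Put $v_j=(m_j-m_{j-1})/c_j$ and $\varepsilon_j=\langle\mathbf 1,e_j\rangle-c_j$, with $y_0=m_0=0$. After the Gaussian terms are combined over $s$, (3) becomes
$$y_j=y_{j-1}+b_jd_j,\qquad d_j=a_j+g_j-\sum_{p<j}\rho_{jp}v_p .\tag{S3}$$
Here the $g_j^r$ are independent standard Gaussian vectors, $a_1=b_1$, and
$$a_j^r=b_j^r+\frac1{b_j^r}\sum_sD_{rs}c_{j-1}^s\varepsilon_{j-1}^s .$$

Let $\Gamma_j$ be the Gram matrix of $v_1,\dots,v_j$. The remaining coefficients satisfy
$$\rho_j=\Gamma_{j-1}^{-1}\big(\langle v_p,\,a_j+g_j-b_jm_{j-1}\rangle\big)_{p<j},\qquad
\varepsilon_j=\frac{\sum_{p\le j}(\Gamma_j^{-1})_{jp}\langle\mathbf 1,v_p\rangle}{\sqrt{(\Gamma_j^{-1})_{jj}}}-c_j .\tag{S4}$$

Collect the coefficients of all species in a vector $\theta$, and say that $\rho_j$ and $\varepsilon_j$ have *level* $j$. They are determined in the order $\varepsilon_1,\rho_2,\varepsilon_2,\dots$ For fixed $\theta$, (S3) acts coordinatewise on independent Gaussian inputs.

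For a vector indexed by species, let $|\cdot|_4$ be the $\ell^4$ norm. Cauchy–Schwarz gives $(a_j-b_j)^2\le D\varepsilon_{j-1}^2$ entrywise, so
$$|a_j-b_j|_4\le\sqrt\lambda\,|\varepsilon_{j-1}|_4 .\tag{S5}$$

**Step 2: smoothness in $\theta$.** Consider one coordinate, and treat $\theta$ as free in the region $|\varepsilon_j|\le1$, $\sum_p|\rho_{jp}|\le\eta$. Here $\eta>0$ is a small constant. Put $\hat g_j=1+\max_{p\le j}|g_p|$.

We have
$$v_j=\frac{b_j}{c_j}\,d_j\int_0^1\mathrm{sech}^2(y_{j-1}+sb_jd_j)\,ds .$$
For small $\eta$, (S2) and (S3) give $|d_j|+|v_j|\le C\hat g_j$.

For a first partial derivative $\partial$, put $x_j^*=\max_{p\le j}|\partial d_p|$. Differentiating gives
$$|\partial v_j|\le Cx_j^*+C\hat g_j\sum_{p\le j}b_px_p^* .$$
Insert this in (S3) and absorb the term $C\eta x_j^*$. The result is
$$x_j^*\le C\hat g_j\Big(1+\sum_{p<j}b_px_p^*\Big).$$
Second derivatives obey the same inequality, with $1$ replaced by a polynomial in $\hat g_j$ and the first-derivative bounds.

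By Gronwall's inequality, $d_j$, $v_j$, $m_j$ and their first two derivatives are bounded by
$$B_j=C\hat g_j^{\,C}\exp\Big(C\sum_{p\le K}\lambda^{p/2}\hat g_p\Big).$$
For every fixed $s$, $\|B_j\|_{L^s}\le C_sj^C$. After enlarging $C$, the same bound covers the products averaged in (S4) and their first two derivatives.

A parameter of level $j$ does not affect $d_p$ for $p<j$. Consider a first or second derivative of $m_K$ or $m_K^2$ whose largest parameter level is $j$. It is bounded by $\lambda^{j/2}$ times a variable with $L^s$ norm at most $C_sj^C$.

**Step 3: linear stability.** A bar denotes the value at $\theta=0$. The $\bar m_j$ are posterior means under successive independent observations. Hence $\mathbb E\bar m_p\bar m_j=\mathbb E\bar m_p=q_p$ for $p\le j$, and
$$\mathbb E\bar v_p\bar v_j=\delta_{pj},\qquad \mathbb E\bar v_j=c_j,\qquad \mathbb E(1-\bar m_j)^2=1-q_j .$$
Thus $\theta=0$ solves (S4) when averages are replaced by expectations. Let $\theta=\mathsf L\theta$ be the linearization of those equations at zero.

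*Claim.* If $\theta=\mathsf L\theta+f$ and the entries of $f$ up to level $j$ are bounded by one, then the parameters of level $j$ are bounded by $Cj$.

Write $\delta$ for the first variation in the direction $\theta$. Since $\delta v_p$ is independent of $g_j$ for $p<j$, differentiation gives
$$\begin{aligned}
\delta d_j&=\delta a_j-\sum_{p<j}\rho_{jp}\bar v_p,\qquad \delta y_j=\sum_{p\le j}b_p\,\delta d_p,\\
\delta v_j&=\frac{b_j}{c_j}(1-\bar m_j^2)\,\delta d_j-\bar v_j(\bar m_j+\bar m_{j-1})\,\delta y_{j-1},\\
\rho_{jp}&=c_p\,\delta a_j+b_j\,\mathbb E[(1-\bar m_{j-1})\delta v_p-\bar v_p\,\delta m_{j-1}]+f_{jp},\\
\varepsilon_j&=\mathbb E[(1-\bar m_j)\delta v_j-\bar v_j\,\delta m_{j-1}]+f_j .
\end{aligned}$$

Let $\|\cdot\|$ be the $L^2$ norm over the Gaussian inputs. Put
$$X_j=\max_{p\le j,\,r}\|\delta d_p^r\|,\qquad U_j=\sum_{p\le j}p\lambda^{p/2}X_p .$$
Then $\|\delta m_j\|\le\|\delta y_j\|\le C\min\{X_j,U_j\}$. Also $|\bar v_j|\le C(1+|g_j|)$, and $g_j$ is independent of $\delta y_{j-1}$. Hence
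$$\|\delta v_j\|\le(b_j/c_j)\|\delta d_j\|+C\|\delta y_{j-1}\|\le CX_j .$$

Substitute $\rho_{jp}$ in $\delta d_j$, using $\sum_{p<j}c_p\bar v_p=\bar m_{j-1}$. This gives
$$\|\delta d_j\|\le\sqrt{1-q_{j-1}}\,|\delta a_j|+C(U_{j-1}+j).$$
The equation for $\varepsilon_j$, together with (S2), then gives
$$|\varepsilon_j|\le\sqrt{\frac{1-q_{j-1}}{1-q_j}}\,|\delta a_j|+C(U_{j-1}+j).$$
By (S2) and (S5),
$$|\varepsilon_j|_4\le\sqrt\lambda\,(1+C\lambda^j)\,|\varepsilon_{j-1}|_4+C(U_{j-1}+j).$$

Since $\lambda<1$, iteration yields $|\varepsilon_j|_4+X_j\le C(U_{j-1}+j)$. Therefore
$$U_j\le U_{j-1}+Cj\lambda^{j/2}(U_{j-1}+j),$$
and $U_j$ is bounded. The claim follows for $\varepsilon_j$, and then for $\rho_{jp}$ from its equation.

**Step 4: expansion.** Consider the functions averaged in (S4) up to level $j$, together with their first partial derivatives, all at $\theta=0$. Let $\Xi_j$ be the largest deviation of their empirical averages from their expectations. Let $\beta_j$ be the largest empirical average of $B_j$ over the species.

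There are polynomially many such functions, and the coordinates are independent. Hence
$$\|\Xi_j\|_{L^s}\le C_sj^C/\sqrt n,\qquad \|\beta_j\|_{L^s}\le C_sj^C .$$
Since $K=O(\log n)$, the event
$$\mathcal E=\{\Xi_K\le n^{-2/5},\ \beta_K\le n^{1/10}\}$$
has probability at least $1-Cn^{-2}$.

The right sides of (S4) are smooth functions of the empirical averages near their values $\Gamma_j=I$, $\langle\mathbf 1,v_p\rangle=c_p$ and $\langle v_p,a_j+g_j-b_jm_{j-1}\rangle=0$. Taylor expansion gives
$$\theta=\mathsf L\theta+\zeta+\mathcal R .$$
Here $\zeta$ is a deterministic linear combination of centered empirical averages. At level $j$,
$$|\zeta|\le Cj^C\Xi_j,\qquad |\mathcal R|\le Cj^C\beta_j^2(\Xi_j+|\theta'|_\infty)^2,$$
where $\theta'$ consists of the previously determined parameters. The expansion is valid on $\mathcal E$ whenever $|\theta'|_\infty\le n^{-1/3}$ and $n\ge n_0$.

Proceed through the parameters in order. On $\mathcal E$, Step 3 gives inductively, at level $j$,
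$$|\mathcal R|\le\Xi_j,\qquad |\theta|\le Cj^C\Xi_j .$$
The induction closes because $\beta_j^2\Xi_j\le n^{-1/5}$ dominates every fixed power of $K$ for large $n$. In particular, $\theta$ stays in the region of Step 2.

Define the centered random vector $\theta^{\rm lin}=(1-\mathsf L)^{-1}\zeta$. A second use of Step 3 gives, on $\mathcal E$ and at level $j$,
$$|\theta-\theta^{\rm lin}|\le Cj^C\beta_j^2\Xi_j^2 .$$

Finally, let $\varphi$ be $m_K$ or $m_K^2$ at one coordinate. Then $\psi$ is the empirical average of $\varphi$, and $\mathbb E\bar\varphi=q_K$. Expand
$$\psi-q_K=\big[\langle\mathbf 1,\bar\varphi\rangle-q_K+\mathbb E\nabla\bar\varphi\cdot\theta^{\rm lin}\big]+\mathcal R' .$$
The bracket is centered. By the last statement of Step 2, its $L^2$ norm is at most
$$Cn^{-1/2}\sum_jj^C\lambda^{j/2}\le Cn^{-1/2}.$$

The remainder $\mathcal R'$ has three parts:

- the term $\mathbb E\nabla\bar\varphi\cdot(\theta-\theta^{\rm lin})$;
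- the empirical fluctuation of $\nabla\bar\varphi$, multiplied by $\theta$;
- the second-order Taylor term.

By Hölder's inequality, each part has $L^2$ norm on $\mathcal E$ at most $Cn^{-1}\sum_jj^C\lambda^{j/2}\le C/n$. Since $|\psi|\le1$ and $\Pr(\mathcal E^c)\le Cn^{-2}$, Cauchy–Schwarz bounds the contribution of $\mathcal E^c$ by $C/n$. This proves the lemma. $\square$

### S3. The total loss

Let spin $i$ have species $r$. Given $x=\mathbf 1$, row $i$ of $Y$ is independent of $m_K$. Conditionally on $m_K$, half the argument of the sigmoid in (4) is Gaussian, with mean and variance
$$A=u_1^r+\sum_sD_{rs}\langle\mathbf 1,m_K^s\rangle,\qquad B=u_1^r+\sum_sD_{rs}\langle m_K^s,m_K^s\rangle .$$
Its expected loss is
$$\ell(A,B)=\mathbb E\log\big(1+e^{-2(A+\sqrt B g)}\big).$$
Since $\partial_B\ell=\frac12\partial_A^2\ell$, the first and second derivatives of $\ell$ are bounded for $B\ge0$.

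Put $\Lambda(u)=\ell(u,u)$. Then $\Lambda(0)=\log2$ and $\Lambda'=-(1-q)/2$. The lemma and $D=(n/L)\Delta$ give
$$\mathbb E\ell(A,B)\le\Lambda(u_{K+1}^r)+C/L .$$

Let $u(t)$ solve
$$u=\Delta o,\qquad o=t\mathbf 1+(1-t)q(u).$$
This equation is a contraction with constant $\lambda$. Its solution is unique and Lipschitz in $t$, with $o(0)=0$ and $o(1)=\mathbf 1$. Since $n/L=1-t-1/L$ and $\lambda^K\le1/n$, we have $|u_{K+1}-u(t)|\le C/L$.

The exceptional rounds contribute $O(1)$ in total. Summing over all spins gives
$$\mathbb E_{\rm pl}[-\log Q_0(x)]\le L\int_0^1\sum_r\Lambda(u^r(t))\,dt+C .$$

The integral is evaluated as in the area theorem of coding theory [17]. Integrate by parts and use $(1-t)(1-q(u))=\mathbf 1-o$ and the symmetry of $\Delta$:
$$\int_0^1\sum_r\Lambda(u^r)\,dt=R\log2-\frac12\int(\mathbf 1-o)^{\mathsf T}\Delta\,do=R\log2-\frac S4 .$$
The extensive terms cancel against (S1), leaving
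$$\mathbb E_{\rm pl}\,\mathrm{KL}(P\|Q_0)\le C .\tag{S6}$$

### S4. Removing the planting

The lower tail of $\mathcal L$ is controlled by Talagrand's convexity argument [18]. For two configurations $x,x'$, put
$$s_r=\sum_{l\in r}x_lx_l',\qquad \mathcal O=\frac{s^{\mathsf T}\Delta s}{2L}.$$
View $\log\mathcal L$ as a convex function of the standardized Gaussian entries of $Y$. Its squared gradient norm is the Gibbs average of $\mathcal O$ over two replicas. Gaussian integration gives
$$\mathbb E\big[\mathcal L^2(1+|\nabla\log\mathcal L|^2)\big]=\mathbb E_{x,x'\ \rm uniform}\big[(1+\mathcal O)e^{\mathcal O}\big]\le C .$$
The inequality follows from $|\mathcal O|\le\lambda|s|^2/(2L)$ and the bound $\mathbb Ee^{\kappa s_r^2/(2L)}\le(1-\kappa)^{-1/2}$, used with $\lambda<\kappa<1$.

Since $\mathbb E\mathcal L=1$, the Paley–Zygmund and Markov inequalities show that
$$\mathcal A=\{\mathcal L\ge1/2,\ |\nabla\log\mathcal L|\le C\}$$
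has probability bounded below, uniformly in $N$. Convexity gives
$$\log\mathcal L\ge-\log2-C\,\mathrm{dist}(\cdot,\mathcal A).$$
By Gaussian concentration, this distance is bounded in probability. The upper tail of $\mathcal L$ is controlled by Markov's inequality, so $\log\mathcal L$ is bounded in probability.

For any $\epsilon,z>0$, (S6) now gives, under the original disorder law,
$$\Pr[\mathrm{KL}(P\|Q_0)>z]\le\Pr[\mathcal L<\epsilon]+\frac C{\epsilon z}.$$
Choosing $\epsilon$ small and then $z$ large proves Theorem 3(a). $\square$
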